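\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[On subgroups of low-density random groups]{On subgroups and isomorphism types of low-density random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Kapovich and Schupp on random groups of low density, using only Greendlinger's lemma and textbook facts about free and hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Arzhantseva and Ol'shanskii~\cite{AO} discovered that in a generic group with $k$ generators and a fixed number of relators, any $k-1$ elements generate a free subgroup. Arzhantseva~\cite{A1,A2} went on to show that the subgroups of bounded rank and infinite index are free and quasiconvex. Kapovich and Schupp~\cite{KS05} added that the $k$-tuples generating non-free subgroups form a single Nielsen class.

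In Gromov's density model~\cite{Gr} the number of relators grows exponentially with their length. Fix $k\ge 2$ and $0<d<1$, and let $F_k=F(a_1,\dots,a_k)$. A \emph{$d$-random presentation} is
\[
G=\langle a_1,\dots,a_k\mid r_1,\dots,r_m\rangle,\qquad m=\lfloor (2k-1)^{dn}\rfloor,
\]
where the $r_i$ are chosen uniformly and independently among the cyclically reduced words of length $n$. A property holds \emph{with overwhelming probability} if its probability tends to $1$ as $n\to\infty$. Following~\cite{KS08}, a property is \emph{monotone low-density random} if there are numbers $d(k)>0$ such that it holds with overwhelming probability for all $k\ge2$ and all $0<d\le d(k)$. It is \emph{monotone $d_0$-random} if one can take $d(k)=d_0$ for all $k$.

Kapovich and Schupp~\cite{KS08} carried the results above over to this model. The purpose of this paper is to give a simpler proof of their theorems. We obtain the first two of them from a single statement.

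\begin{thm}\label{thm:main}
For every integer $L\ge1$ there is $d_L>0$ such that for all $k\ge2$ and $0<d\le d_L$ the following hold with overwhelming probability for a $d$-random presentation of a group $G$.
\begin{enumerate}
\item[(a)] The presentation satisfies $C'(5d)$, and $G$ is one-ended, torsion-free and word-hyperbolic.
\item[(b)] Every $L$-tuple in $G$ either generates a free quasiconvex subgroup, or is the image of an $L$-tuple generating a subgroup of finite index in $F_k$.
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Theorems 1.1 and 5.4]{KS08}}]\label{cor:low}
Let $0<\lambda\le1/6$ and let $(L_k)$ be a sequence of positive integers. The following properties of a presentation of a group $G$ on $k$ generators are monotone low-density random:
\begin{enumerate}
\item the presentation satisfies $C'(\lambda)$, and $G$ is one-ended, torsion-free and word-hyperbolic (here the density can be taken independent of $k$);
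\item all $(k-1)$-generated subgroups of $G$ are free and quasiconvex;
\item $G$ has rank $k$;
\item all $L_k$-generated subgroups of infinite index in $G$ are free and quasiconvex;
\item the $k$-tuples generating non-free subgroups of $G$ form exactly one Nielsen equivalence class.
\end{enumerate}
\end{cor}

\begin{cor}[{\cite[Theorem 1.2]{KS08}}]\label{cor:L}
For every $L\ge2$, the property that all $L$-generated subgroups of infinite index are free is monotone $d_L$-random.
\end{cor}

The remaining theorem of~\cite{KS08} concerns the modular group $M=\langle a,b\mid a^2=b^3=1\rangle$. Let $J_\epsilon(t)$ be the number of isomorphism types of quotients of $M$ by $\lfloor 2^{\epsilon t}\rfloor$ cyclically reduced relators of length $2t$.

\begin{thm}[{\cite[Theorem 1.3]{KS08}}]\label{thm:count}
Let $0<\epsilon\le 1/250$ and $\rho=2^{\epsilon/2}$. Then $J_\epsilon(t)\ge\rho^{\rho^t}$ for all sufficiently large $t$.
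\end{thm}

In particular, the number of isomorphism types of $k$-generator groups with relators of length at most $n$ grows double-exponentially. According to~\cite{KS08}, this was first proved in unpublished work of Erschler.

The proofs in~\cite{KS08} take the group theory from \cite{AO,A1,A2,KS05,KS09}. They deduce Corollary~\ref{cor:L} from Corollary~\ref{cor:low} for small $k$, and from a second counting argument for large $k$. The closest later treatment known to us is that of Kapovich~\cite{K}. It reproves freeness and quasiconvexity, quoting the genericity estimates and the structure of equality diagrams. None of these results is used here. The simplifications are as follows.

\begin{itemize}
\item One count (Lemma~\ref{lem:paths}) is uniform in $k$. It replaces the two readability conditions and the separate treatment of large $k$.
\item We minimize over the lifts of a tuple to $F_k$. Freeness and Nielsen uniqueness are then the two sides of one alternative, and no Nielsen moves have to be followed through a sequence of graphs.
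\item Quasiconvexity comes from a short induction on Greendlinger's lemma (Lemma~\ref{lem:qg}), without diagrams. The same lemma leads directly to one-endedness (Proposition~\ref{prop:end}), which gives the rank.
\item Theorem~\ref{thm:count} follows from the pigeonhole principle, without isomorphism rigidity or any readability condition over $M$.
\end{itemize}

Several ideas are borrowed. Readability in small graphs and the surgery in Proposition~\ref{prop:dich} are due to Arzhantseva and Ol'shanskii~\cite{AO}, and Arzhantseva~\cite{A3} observed that the surgery respects Nielsen classes. An estimate like the first one in Lemma~\ref{lem:paths} appears in~\cite{A1}. The use of short subwords of relators to connect a group at infinity goes back to Champetier~\cite{Ch}. The reduction to pairs $(a,gb^{\pm1}g^{-1})$ in Section~\ref{sect:mod} is from~\cite{KS09}. We make no attempt to optimize $d_L$. Tsai~\cite{Ts} has a much better density for the freeness of $(k-1)$-generated subgroups.

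\section{Genericity conditions in the density model}\label{sect:gen}

\begin{notation}
Put $q=2k-1$, $B=3L+6$ and $\ell=\lceil 5dn\rceil$. Constants in $O(\cdot)$ may depend on $k$ and $L$. A \emph{position} is a choice of an index $i$, a sign, and a starting letter in the cyclic word $r_i^{\pm1}$. There are $2mn$ positions, and each determines a cyclic permutation of some $r_i^{\pm1}$. A word \emph{occurs} at a position if it is a prefix of that cyclic permutation. A \emph{fragment} is a word that occurs at some position.
\end{notation}

Our graphs are finite, with oriented edges labelled by the letters $a_i^{\pm1}$, so that reversing an edge inverts its label. A graph is \emph{folded} if the edges leaving any one vertex have distinct labels. A folded graph is \emph{full} if all its vertices have degree $2k$.

\begin{defn}
A connected folded graph is \emph{small} if it is not full and is obtained from a graph with at most $B$ edges by subdividing each edge into at most $6\ell$ edges.
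\end{defn}

A small graph is specified by one of finitely many underlying graphs and by at most $B$ reduced words of length at most $6\ell$. Hence there are $O(q^{6\ell B})$ small graphs.

\begin{lem}\label{lem:paths}
There is $0<c<1$, depending only on $L$, such that a small graph has $O(nq^{(1-c)n})$ reduced paths of any given length at most $n$.
\end{lem}

\begin{proof}
Let $\Delta$ be small. Its degrees are at most $2B$, and at most $B$ of its vertices have degree $2k$. Let $e$ be an oriented edge, ending at $v$, and let $\nu$ be the number of ways to continue $e$ by $B+1$ edges to a reduced path. We claim that
\[
\nu\le q^{B+1}-1\qquad\text{and}\qquad \nu\le(2B)^{B+1}.
\]
The second bound is clear. For the first, note that the component of $v$ in $\Delta-e$ contains a vertex of degree less than $2k$ in $\Delta$. If $e$ does not separate, this is because $\Delta$ is not full. If $e$ separates, it is because the degrees in $\Delta$ of the vertices of that component have an odd sum. A shortest path in $\Delta-e$ from $v$ to such a vertex has length at most $B$. Follow $e$ by this path, and append to the label a letter missing at the last vertex. The result is a reduced word that cannot be read starting with $e$. So at least one of the $q^{B+1}$ reduced continuations is lost, as claimed.

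Choose $c$ so small that $j\le (j+1)^{1-c}$ for the finitely many integers $0\le j\le(2B)^{B+1}$. Then $\nu\le q^{(1-c)(B+1)}$, whatever $k$ is. A path has $O(n)$ possible first edges, and we apply the bound on $\nu$ to its successive blocks of $B+1$ edges.
\end{proof}

Put $d_L=c/(31(B+1))$. Note that $d_L<1/310$.

\begin{prop}\label{prop:gen}
If $0<d\le d_L$, then with overwhelming probability:
\begin{enumerate}
\item[(C1)] no word of length $\ell$ occurs at two different positions;
\item[(C2)] every reduced word of length $4$ is a fragment;
\item[(C3)] no fragment of length $n-6\ell$ labels a path in a small graph.
\end{enumerate}
\end{prop}

\begin{proof}
The number of cyclically reduced words of length $n$ lies between $q^{n-1}$ and $q^{n+1}$.

(C1) Fix two positions, and list in order the letters of the one or two relators involved. Agreement along $\ell$ letters imposes $\ell$ equations. Each of them either is impossible (it equates a letter with its own inverse) or determines a letter from an earlier one. A letter is involved in at most two equations, so at least $\ell/2$ letters are determined by earlier ones. This has probability $O(q^{-\ell/2})$. The sum over all pairs of positions is $O(n^2q^{2dn-5dn/2})$, which tends to $0$.

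(C2) Each $r_i$ begins with a given reduced word of length $4$ with probability at least $q^{-6}$. These events are independent, and $m\to\infty$.

(C3) By Lemma~\ref{lem:paths}, there are $O(nq^{6\ell B+(1-c)n})$ reduced words of length $n-6\ell$ that label paths in small graphs. Each occurs at a given position with probability at most $q^{6\ell}/q^{n-1}$. Summing over the words and the positions gives
\[
O\bigl(n^2q^{dn+6(B+1)\ell-cn}\bigr)=O\bigl(n^2q^{((30B+31)d-c)n}\bigr),
\]
which tends to $0$.
\end{proof}

In the next two sections we assume (C1)--(C3), and we take $n$ so large that $n\ge14\ell$. By (C1), pieces have length less than $\ell$, so the presentation satisfies $C'(5d)$ and $C'(\ell/n)$. Greendlinger's lemma \cite[Theorem V.4.4]{LS} says that in a $C'(\lambda)$ presentation with $\lambda\le1/6$, a nonempty reduced word representing $1$ contains a subword of a cyclically permuted relator $r^{\pm1}$ of length greater than $(1-3\lambda)|r|$. Thus:
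\begin{enumerate}
\item[(G)] a nonempty reduced word representing $1$ in $G$ contains a fragment longer than $n-3\ell$.
\end{enumerate}
In particular we have a Dehn presentation, so $G$ is word-hyperbolic \cite[III.$\Gamma$.2.6]{BH}.

\section{Light words and one-endedness}\label{sect:light}

\begin{defn}
A word is \emph{light} if it is reduced and contains no fragment of length $n-6\ell$.
\end{defn}

Subwords of light words are light. Geodesic words are light, since they contain no fragment longer than $n/2$. We write $|u|_G$ for the length in $G$ of the element represented by $u$.

\begin{lem}\label{lem:qg}
Every light word $u$ satisfies $|u|\le n|u|_G$.
\end{lem}

\begin{proof}
We show that if $u$ and $w$ are light, $|v|\le3\ell$, and $uvw=1$ in $G$, then
\[
|u|\le|v|+n|w|.
\]
The lemma is the case where $v$ is empty and $w$ is geodesic.

Use induction on $|u|+|v|+|w|$, the case of the empty word being trivial. If $uvw$ is not reduced, cancel a pair of adjacent letters. A letter of $u$ can only cancel with a letter of $v$ or $w$, so the inequality for the shorter triple implies the one we want.

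If $uvw$ is reduced, it contains a fragment $s$ longer than $n-3\ell$, by (G). Since $u$ and $w$ are light and $|v|\le3\ell$, this fragment lies in neither $uv$ nor $vw$. So $u=u's_1$, $w=s_2w'$ and $s=s_1vs_2$, with $s_1,s_2$ nonempty. The rest of the relator gives a word $v'$ equal to $s$ in $G$, with $|v'|=n-|s|<3\ell<|s|$. Applying the inductive hypothesis to $u'v'w'$, we get
\[
|u|=|s_1|+|u'|\le |s_1|+|v'|+n|w'|\le n+n(|w|-1)=n|w|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:end}
The group $G$ is one-ended.
\end{prop}

\begin{proof}
Call a letter $x$ \emph{safe} for a light word $w$ if $wx$ is reduced and does not end in a fragment of length $\ell+1$. By (C1), at most two of the $2k\ge4$ letters are unsafe. Moreover:
\begin{enumerate}
\item[($*$)] if a reduced word $s$ begins with a letter safe for $w$ and contains no fragment longer than $n-7\ell$, then $ws$ is light.
\end{enumerate}
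Indeed, a fragment of length $n-6\ell$ in $ws$ would have to include the first letter of $s$ and the $\ell$ letters before it. The length condition in ($*$) holds if $|s|\le n/2$. It also holds if $s$ is a power of a letter $z$, since $z^{\ell+1}$ is not a fragment, by (C1). In particular such powers are light, so $G$ is infinite by Lemma~\ref{lem:qg}.

Let $X$ be the Cayley graph of $G$ and let $K$ be a finite set of vertices. By Lemma~\ref{lem:qg} there is $N$ such that the light words of length at least $N$ represent vertices outside $K$. Call these words \emph{long}. Since geodesic words are light, it suffices to show that all long words represent vertices of one component of $X-K$. This is clear for two long words with a common prefix of length $N$.

Suppose that long words $u_1,u_2$ give different components, and choose them with their common prefix $w$ as long as possible. Then $|w|<N$, so $u_i$ begins with $wx_i$ for some letters $x_1\ne x_2$. Let $y_i$ be safe for $wx_i$. By (C2), the word $y_2^{-1}x_2^{-1}x_1y_1$ is a fragment. Hence some relator or its inverse has a cyclic permutation $s_1s_2^{-1}$, where $s_i$ begins with $x_iy_i$ and has length $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. The words $ws_1$ and $ws_2$ are equal in $G$, and they are light by ($*$) applied to $wx_i$.

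By (C1), the unsafe letters for either of these words are the inverses of the last letters of $s_1$ and $s_2$. Take any other letter $z$. By ($*$), the words $ws_1z^N$ and $ws_2z^N$ are long, and they represent the same vertex. But $ws_iz^N$ shares the prefix $wx_i$ with $u_i$, so it gives the same component as $u_i$, by the choice of $w$. This is a contradiction.
\end{proof}

\section{A freeness alternative}\label{sect:free}

Recall~\cite{St} that a finitely generated subgroup $H\le F_k$ has a \emph{Stallings graph}. This is a connected folded graph with a base-vertex, and with no other vertex of degree one, whose labelling identifies its fundamental group with $H$. It is full exactly when $H$ has finite index. Any connected based graph whose loops represent $H$ can be folded and pruned to the Stallings graph, and so has at least as many edges.

\begin{prop}\label{prop:dich}
Part (b) of Theorem~\ref{thm:main} holds for $G$.
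\end{prop}

\begin{proof}
Let $\tau$ be an $L$-tuple in $G$. Among its lifts to $F_k$, choose one generating a subgroup whose Stallings graph $\Gamma$ has the fewest edges. If $\Gamma$ is full, we are done. Assume that it is not. We claim that every reduced path in $\Gamma$ has a light label.

Suppose instead that a path $p$ is labelled by a fragment $s$ of length $n-6\ell$. Mark the base-vertex, the endpoints of $p$, and all vertices of degree at least $3$. The $V$ marked vertices cut $\Gamma$ into $E$ arcs, and $p$ is a concatenation of whole arcs. We have $E-V+1\le L$ and $2E\ge3(V-3)$, whence $E\le B$.

The union of the arcs used by $p$ is not full, since a full subgraph would be all of $\Gamma$. By (C3) it is not small, so one of these arcs, say $\alpha$, is longer than $6\ell$. The path $p$ runs over $\alpha$ only once. Otherwise the label of $\alpha$ would occur at two positions, contrary to (C1).

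Let $ss'$ be a cyclic permutation of a relator or its inverse, so that $|s'|=6\ell$. Attach a new arc $\beta$, labelled $s'$, from the end of $p$ to its beginning, and then attach a $2$-cell along $p\beta$. The boundary of this cell runs once over $\alpha$ and once over $\beta$. Hence the resulting complex collapses both onto $\Gamma$ and onto the graph $\Gamma'$ obtained from $\Gamma\cup\beta$ by deleting the interior of $\alpha$. The base-vertex is marked, so it survives. Since $ss'=1$ in $G$, we obtain an isomorphism $\pi_1(\Gamma)\to\pi_1(\Gamma')$ commuting with the labelling maps to $G$. It carries our lift of $\tau$ to a generating tuple of $\pi_1(\Gamma')$, whose labels are another lift of $\tau$. But $\Gamma'$ has fewer edges than $\Gamma$. This contradiction proves the claim.

By Lemma~\ref{lem:qg}, a reduced loop of length $j$ at the base-vertex of $\Gamma$ now represents an element of length at least $j/n$ in $G$. So $\pi_1(\Gamma)\to G$ is injective and is a quasi-isometric embedding. Its image $\langle\tau\rangle$ is therefore free, and it is quasiconvex because $G$ is hyperbolic \cite[III.$\Gamma$.3.6]{BH}.
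\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains only to see that $G$ is torsion-free. A cyclic subgroup of the one-ended group $G$ has infinite index, so it is free by (b).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:low} and~\ref{cor:L}]
In the second alternative of (b), the tuple generates a subgroup of finite index in $G$. This gives Corollary~\ref{cor:L}, and also (4) with $d(k)=d_{L_k}$. Part (1) follows from (a), at all densities up to $\min\{d_1,\lambda/5\}$.

For the rest take $d(k)=\min\{d_{k-1},d_k\}$. A subgroup of index $j$ in $F_k$ has rank $j(k-1)+1$. So the second alternative is impossible for $L=k-1$, which gives (2). Since $G$ is one-ended, it is not free, and (3) follows from (2). For $L=k$ the second alternative forces $j=1$. Thus a $k$-tuple generating a non-free subgroup lifts to a generating $k$-tuple of $F_k$. By Nielsen's theorem the lift is Nielsen equivalent to $(a_1,\dots,a_k)$, and the equivalence descends to $G$. The tuple $(a_1,\dots,a_k)$ does generate a non-free subgroup, namely $G$. This proves (5).
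\end{proof}

\section{Counting quotients of the modular group}\label{sect:mod}

Words are now written in the letters $a,b,b^{-1}$, with $a^{-1}=a$. A word is \emph{reduced} if $a$ and $b^{\pm1}$ alternate in it. Positions and fragments are defined as before. Fix $0<\epsilon\le1/250$, let $t$ be large, and put
\[
n=2t,\qquad \ell=\lfloor n/50\rfloor,\qquad m=\lfloor2^{\epsilon t}\rfloor.
\]

Choose $2m$ words $ab^{\pm1}\cdots ab^{\pm1}$ of length $n$, with independent uniform signs. As in Proposition~\ref{prop:gen}, agreement of two given positions along $\ell$ letters either is impossible or determines at least $(\ell-1)/4$ signs from earlier ones. So (C1) fails with probability $O(t^22^{2\epsilon t-t/100})$, which tends to $0$. We may therefore fix a set $R$ of $2m$ such words satisfying (C1).

For each $m$-element subset $S\subset R$ put $G_S=M/\langle\langle S\rangle\rangle$. In small cancellation theory over free products, the two end letters of a piece may come from splitting letters of a relator. Deleting them leaves a word that occurs at two positions. So pieces have length at most $\ell+1$, and the symmetrized closure of $S$ satisfies $C'(1/40)$ over $M$. Greendlinger's lemma holds over free products with the same constant $1-3\lambda$ \cite[Theorem V.9.3]{LS}, and gives:
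\begin{enumerate}
\item[(G$'$)] a nonempty reduced word representing $1$ in $G_S$ contains a fragment of $S$ longer than $0.9n$.
\end{enumerate}
Hence $a$ and $b$ have orders $2$ and $3$ in $G_S$. By (C1) and (G$'$), no word of $R-S$ is trivial in $G_S$, so the normal subgroup $\langle\langle S\rangle\rangle$ determines $S$.

\begin{lem}\label{lem:hom}
Let $\psi:M\to G_S$ be a non-injective homomorphism with $\psi(a)\ne1$ and $\psi(b)\ne1$. Then $\psi$ is conjugate to a homomorphism of the form $a\mapsto a$, $b\mapsto gb^{\pm1}g^{-1}$ with $|g|\le t$.
\end{lem}

\begin{proof}
Here fragments are those of $S$, and a geodesic word contains no fragment longer than $t$.

First we show that a nontrivial element of finite order is conjugate to a letter. Let $x$ be a shortest word representing one of its conjugates, and suppose that $|x|\ge2$. Then all cyclic permutations of $x$ are geodesic and all powers of $x$ are reduced. By (G$'$), some power of $x$ contains a fragment $s$ longer than $0.9n$. The first $\min\{|x|,|s|\}$ letters of $s$ lie in a cyclic permutation of $x$, so $|x|\le t$. Thus the first $\ell$ letters of $s$ recur in $s$ after a shift by $|x|$, contrary to (C1).

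It follows that some conjugate of $\psi$ has the form $a\mapsto a$, $b\mapsto gb^{\pm1}g^{-1}$. Choose it with the word $g$ as short as possible. Then $g$ is geodesic, does not begin with $a$, and does not end with $b^{\pm1}$. So substituting these images into a nonempty reduced word gives a nonempty reduced word. Do this for a nontrivial element of $\ker\psi$. The result consists of alternating blocks $g$ and $g^{-1}$ separated by single letters, possibly with a letter $a$ at either end. By (G$'$) it contains a fragment $s$ longer than $0.9n$.

Suppose that $|g|>t$. Since $s$ has at most $t$ letters in any block, it contains no whole block. It therefore lies in $gyg^{-1}$ or $g^{-1}yg$ for a letter $y$, and has at least $0.4n-1\ge\ell$ letters on each side of $y$. So $s$ contains a word $uyu^{-1}$ with $|u|=\ell$. Then $u$ occurs both in a relator and in its inverse, contrary to (C1).
\end{proof}

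\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix $S$. An isomorphism $G_{S'}\to G_S$ gives a homomorphism $M\to G_S$ as in Lemma~\ref{lem:hom}, with kernel $\langle\langle S'\rangle\rangle$. Conjugation does not change the kernel, and there are at most $3^{t+1}$ choices of $g$ and of the sign. Since the kernel determines $S'$, each isomorphism type arises from at most $3^{t+1}$ subsets of $R$. Therefore, for large $t$,
\[
J_\epsilon(t)\ge 3^{-t-1}\binom{2m}{m}\ge 3^{-t-1}\,2^{m}\ge 2^{2^{\epsilon t/2}}\ge\rho^{\rho^t}.\qedhere
\]
\end{proof}

\end{document}
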